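\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T^d}
\newcommand{\Sv}{\mathbb S}
\newcommand{\K}{\mathbb K}
\newcommand{\B}{\mathbb B}
\newcommand{\I}{\mathbb I}
\newcommand{\J}{\mathcal J}
\newcommand{\D}{\mathcal D}
\newcommand{\CC}{\mathcal C}
\newcommand{\RR}{\mathcal R}
\newcommand{\dd}{\mathfrak d}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\begin{document}

\title[Navier-Stokes-Korteweg equations with power-law coefficients]{Compactness and existence of weak solutions to the Navier-Stokes-Korteweg equations with power-law viscosity and capillarity}
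\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Navier-Stokes-Korteweg equations in two and three dimensions, with viscosity $\rho^\alpha$ and capillarity $\rho^\beta$. We determine all the exponents for which the capillary contribution to the dissipation of the BD entropy is nonnegative. In the interior of this region we prove compactness and global existence of finite energy weak solutions, for large data, with vacuum and without damping. If $\alpha\le1$ the whole interior is covered. If $\alpha>1$ we assume $\beta\ge\min\{2\alpha-3,3\alpha-5\}$ and $\alpha\le2\gamma$, where $\gamma$ is the adiabatic exponent. For linear viscosity in three dimensions the range is $-30/19<\beta<1$, while existence was known for $-1\le\beta\le0$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
We consider a viscous capillary fluid in $(0,T)\times\T$, with $d=2$ or $d=3$, governed by
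\begin{align}
&\partial_t\rho+\dive(\rho u)=0,\qquad\rho\ge0,\label{eq:mass}\\
&\partial_t(\rho u)+\dive(\rho u\otimes u)+\nabla p=\dive\Sv+\dive\K,\label{eq:mom}
\end{align}
and starting from
\begin{equation}\label{eq:id}
\rho(0,x)=\rho^0(x),\qquad(\rho u)(0,x)=\rho^0(x)u^0(x).
\end{equation}
The unknowns are the density $\rho$ and the velocity $u$. The viscous stress and the Korteweg stress of Dunn and Serrin \cite{DS} are
\begin{equation}\label{eq:tensors}
\begin{aligned}
\Sv&=2\mu\,Du+2(\rho\mu'-\mu)\dive u\,\I,\\
\K&=\Big(\rho\Pi+\frac k2|\nabla\rho|^2\Big)\I-k\nabla\rho\otimes\nabla\rho,\qquad \Pi=k\Delta\rho+\frac{k'}2|\nabla\rho|^2,
\end{aligned}
\end{equation}
so that $\dive\K=\rho\nabla\Pi$. Throughout the paper
\begin{equation}\label{eq:coeff}
\mu=\nu\rho^\alpha,\qquad k=2\kappa^2\rho^\beta,\qquad p=\rho^\gamma,\qquad\nu,\kappa>0,\quad\gamma>1,\quad\alpha>1-\frac1d.
\end{equation}
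The last inequality says that $\Sv:Du$ is positive definite in $Du$.

For $(\alpha,\beta)=(1,0)$ and $d=3$, Antonelli and Spirito \cite{AS2} proved that a sequence of smooth solutions with bounded initial energy and BD entropy has a subsequence converging to a weak solution. Our purpose is to prove compactness, and also existence, when $\alpha$ and $\beta$ vary independently.

The large data theory rests on the energy and on the Bresch-Desjardins (BD) entropy \cite{BD,BDL}. The dissipation of the latter contains the term
\begin{equation}\label{eq:J}
\J(\rho)=\int_{\T}\Pi\,\Delta\mu(\rho)\,dx,
\end{equation}
whose sign depends on the exponents. The requirement $\J\ge0$ is known as the strong coercivity condition \cite{ABS,GL}. Germain and LeFloch \cite{GL} showed that in one dimension it means $2\alpha-4\le\beta\le2\alpha-1$. We prove that for $d=2,3$ it holds exactly on the closure of the set $\RR_d$ of pairs $(\alpha,\beta)$ such that
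\begin{equation}\label{eq:region}
\begin{gathered}
2\alpha-4<\beta<2\alpha-1,\\
\alpha+1+\frac{4d-1}{d+2}\,\beta>-\sqrt{2(2\alpha-1-\beta)(\beta-2\alpha+4)}.
\end{gathered}
\end{equation}
We then prove compactness and global existence of weak solutions for $(\alpha,\beta)\in\RR_d$, provided that
\begin{equation}\label{eq:extra}
\beta\ge\min\{2\alpha-3,\,3\alpha-5\},\qquad\alpha\le2\gamma.
\end{equation}
Both conditions are automatic when $\alpha\le1$. For linear viscosity we thus cover
\begin{equation}\label{eq:linear}
-\frac{30}{19}<\beta<1\quad\text{if }d=3,\qquad\qquad-\frac{16}{9}<\beta<1\quad\text{if }d=2,
\end{equation}
and $\J$ takes negative values for every $\beta$ outside the closure of these intervals.

Let us compare with earlier work. The first global results, \cite{BDL} for $(\alpha,\beta)=(1,0)$ and \cite{J} for the quantum case $(1,-1)$, used test functions that vanish on the vacuum. Weak solutions in the usual sense were obtained in \cite{AS1,LV} for $(1,-1)$ and in \cite{AS3} for $(1,0)$. Bresch, Vasseur and Yu \cite{BVY} treat nonlinear viscosities, including $2/3<\alpha<4$ with any $\gamma>1$, but their capillarity is tied to the viscosity by $\beta=2\alpha-3$.

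The closest result is due to J\"ungel and Philipp \cite{JP}, who prove existence for $d=3$, $\alpha=1$ and $-1\le\beta\le0$. They also show that $\J$ is coercive for $\alpha=1$ and $-2d(d+2)/(2d^2+1)<\beta<0$, and they note that their existence proof does not readily extend to $\beta<-1$ or to $\alpha\ne1$. For $\alpha=1$, the sign of $\J$ when $-1\le\beta\le1$ and the optimality of $\beta=1$ appear in Sun's work on the Tsallis entropy \cite{S}. In one dimension, Antonelli, Bresch and Spirito \cite{ABS} obtain existence for $\alpha>1/2$, $\beta>-2$ and $2\alpha-3\le\beta<2\alpha-1$. The condition $\beta\ge2\alpha-3$, called tame capillarity, means that viscosity controls capillarity near the vacuum. The non-tame case is left open in \cite{ABS}.

The obstacle to compactness is a possible concentration of $\rho|u|^2$ on the vacuum. We truncate the velocity as in \cite{LV}, and large densities as in \cite{AS2}. In the non-tame case the error made by truncating the velocity is not controlled near the vacuum, so we cut off small densities too. The main point is that the errors produced by the density cut-offs converge along the sequence. They can therefore be estimated on the limit, whose dissipation on the layer $\{\e\le\rho\le2\e\}$ tends to zero with $\e$. We choose the truncation level of the velocity in terms of this dissipation.

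For existence we deform $\mu$ and $k$, at very small and very large densities, into the coefficients of the quantum case. Since $\RR_d$ is convex, a slow deformation preserves coercivity. Other modifications of the coefficients are used in \cite{ABS,BVY}. We solve the deformed system, with a cubic drag, by a Galerkin method for the effective velocity, an idea taken from \cite{BDZ,BVY}. No cold pressure or higher order regularization is needed. The method also tolerates a bulk viscosity that violates the BD relation built into \eqref{eq:tensors}.

One would like to have existence on all of $\RR_d$. We prove this for $\alpha\le1$, but for $\alpha>1$ we do not know whether \eqref{eq:extra} can be removed. We do not treat the boundary of $\RR_d$.

We finally mention two neighbouring problems. For $\kappa=0$, compactness was proved in \cite{MV} and existence in \cite{LX,VY,BVY}. For particular coefficients, global strong solutions with large data away from the vacuum were recently constructed in \cite{HMZ,GHMZ}.

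\subsection*{Organization of the paper}
Section \ref{sec:pre} contains the notion of solution and the statements. Section \ref{sec:apriori} deals with the energy, the BD entropy and the sign of $\J$. Compactness is proved in Section \ref{sec:comp} and existence in Section \ref{sec:ex}.

\section{Preliminaries}\label{sec:pre}
\subsection{Notations}
We set $Q=(0,T)\times\T$. Unless a domain is indicated, $\int$ and $\iint$ are integrals over $\T$ and $Q$. We write $L^q_tX$ for $L^q(0,T;X(\T))$. Our conventions are $(\nabla u)_{ij}=\partial_ju_i$ and $(\dive F)_i=\sum_j\partial_jF_{ij}$. The symmetric and antisymmetric parts of $\nabla u$ are $Du$ and $Au$. We put
\[
v=\nabla\log\rho,\qquad V=\mu'(\rho)v,\qquad\Sigma=\Sv+\K-p\,\I.
\]
We fix an even function $\zeta\in C_c^\infty(-2,2)$ with $0\le\zeta\le1$ and $\zeta=1$ on $[-1,1]$. We let $\CC_0=C_c^\infty(0,\infty)$ and $\CC=\{\chi\in C^\infty[0,\infty):\chi'\in\CC_0\}$.

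The following parameters are used throughout:
\begin{gather*}
s=\beta-2\alpha+3,\qquad m=\alpha+\beta+1,\qquad b=\frac{\beta+2}2,\\
\Gamma=\frac{(1+s)(2-s)}{18},\qquad\sigma=\frac m6+\frac{(d-1)\beta}{2(d+2)}.
\end{gather*}
Then $\RR_d=\{\Gamma>0,\ \sigma>-\sqrt\Gamma\}$. This set contains $(1,-1)$, and it is convex because $\sqrt\Gamma$ is concave in $s$. Since
\[
12\sigma+4+s=9\Big(1+\frac{d\beta}{d+2}\Big),\qquad(4+s)^2-144\,\Gamma=9s^2,
\]
we have $\beta>-1-2/d$ in $\RR_d$. Recalling that $\alpha>1-1/d$, we find that in $\RR_d$
\begin{equation}\label{eq:signs}
b>0,\qquad\alpha+s=2b+1-\alpha>0,\qquad m>0\ \text{ if }d=3.
\end{equation}
The second inequality follows from $s>-1$ if $\alpha\ge1$, and from $b>0$ otherwise.

\subsection{Derivatives outside the vacuum}
We call a pair $(\rho,u)$ \emph{admissible} if $\rho\ge0$, $u=0$ on $\{\rho=0\}$, $\rho^\gamma+\rho|u|^2\in L^\infty_tL^1$, and
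\[
\chi(\rho)\in L^2_tH^2\quad\text{for all }\chi\in\CC,\qquad\chi(\rho)u\in L^1_tW^{1,1}\quad\text{for all }\chi\in\CC_0.
\]
As $\chi$ is bounded, the Gagliardo-Nirenberg inequality gives $\nabla\chi(\rho)\in L^4(Q)$. By the locality of Sobolev derivatives, $v$, $\nabla v$ and $\nabla u$ are defined a.e.\ on $\{\rho>0\}$. For instance, $\nabla u=\nabla(\chi(\rho)u)$ on $\{\chi(\rho)=1\}$. The usual rules of calculus hold after multiplication by $\chi(\rho)$, $\chi\in\CC_0$. Expressions such as $V$, $\Sv$, $\K$, $\nabla p$ and the integrand of $\J$ are computed pointwise on $\{\rho>0\}$ and are set to zero on the vacuum.

\begin{lemma}\label{lem:dens}
Let $w>0$ be a smooth function on $(0,\infty)$ with $|\rho w'|\le Cw$, and let $a\in\{1,2\}$. Let $\rho\ge0$ satisfy $\chi(\rho)\in H^2(\T)$ for all $\chi\in\CC$, and $\int w(\rho)(|\nabla v|+|v|^2)^a<\infty$. Consider finitely many integrals $\int f(\rho,v,\nabla v)\psi$, with $\psi$ bounded, $f$ continuous and $|f|\le Cw(\rho)(|\nabla v|+|v|^2)^a$. Any linear relation among them that holds for all smooth positive densities holds for $\rho$.
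\end{lemma}
\begin{proof}
Let $\log\rho_i=\theta_i(\log\rho)$, where $\theta_i$ is smooth, equals the identity on $[-i,i]$, has $\theta_i'=0$ outside $[-i-1,i+1]$, and satisfies $0\le\theta_i'\le1$ and $|\theta_i''|\le C$. Then $|v_i|\le|v|$ and $|\nabla v_i|\le|\nabla v|+C|v|^2$. Both vanish unless $|\log\rho|\le i+1$, and there $w(\rho_i)\le Cw(\rho)$. By dominated convergence it suffices to treat $\rho_i$. Since $\log\rho_i\in H^2\cap W^{1,4}\cap L^\infty$, we conclude by mollifying $\log\rho_i$.
\end{proof}

\subsection{Definition of weak solutions and statement of the main results}
For $c\in[0,2]$ we set
\begin{align*}
E_c(\rho,u)&=\int\frac\rho2\big(|u+cV|^2+c(2-c)|V|^2\big)+\frac12\rho^2k|v|^2+\frac{\rho^\gamma}{\gamma-1},\\
\D_c(\rho,u)&=\int\Big[\Big(1-\frac c2\Big)\Sv:Du+c\mu|Au|^2+cV\cdot\nabla p\Big]+c\,\J(\rho).
\end{align*}
Both are affine in $c$. The energy is $E_0$, the BD entropy is $E_2$, and the intermediate functionals are those of \cite{BDZ}. They will control the densities
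\begin{align*}
e&=\rho|u|^2+(\rho^{2\alpha-1}+\rho^{2b})|v|^2+\rho^\gamma,\\
\dd&=\rho^\alpha|\nabla u|^2+\rho^m(|\nabla v|^2+|v|^4)+\rho^{\gamma+\alpha-1}|v|^2.
\end{align*}
On the data we assume only that
\begin{equation}\label{eq:data}
0\le\rho^0\in L^\gamma,\qquad(\rho^0)^{\alpha-\frac12},\ (\rho^0)^b\in H^1,\qquad\sqrt{\rho^0}\,u^0\in L^2,
\end{equation}
which makes $E_c(\rho^0,u^0)$ finite.

\begin{definition}\label{def:ws}
Let $(\alpha,\beta)\in\RR_d$. An admissible pair $(\rho,u)$ is a finite energy weak solution of \eqref{eq:mass}--\eqref{eq:id} if the following hold.
\begin{enumerate}
\item Integrability: $e\in L^\infty_tL^1$ and $\dd\in L^1(Q)$.
\item Equations: for all scalar $\phi$ and vector valued $\psi$ in $C_c^\infty([0,T)\times\T)$,
\begin{gather*}
\int\rho^0\phi(0)+\iint\rho\,\partial_t\phi+\rho u\cdot\nabla\phi=0,\\
\int\rho^0u^0\cdot\psi(0)+\iint\rho u\cdot\partial_t\psi+(\rho u\otimes u-\Sigma):\nabla\psi=0.
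\end{gather*}
\item Energy and BD entropy inequalities: for a.e.\ $t$ and all $c\in[0,2]$,
\begin{equation}\label{eq:ineq}
E_c(\rho,u)(t)+\int_0^t\D_c(\rho,u)\le E_c(\rho^0,u^0).
\end{equation}
\end{enumerate}
\end{definition}

\begin{remark}\label{rem:int}
Condition (1) implies $\rho^{\alpha-1/2},\rho^b\in L^\infty_tH^1$. To see this, apply the Poincar\'e inequality to truncations in $\CC$ of these powers, noting that $\rho(t)\le2\int\rho(t)$ on half of the unit torus. Moreover
\begin{equation}\label{eq:stress}
|\Sv|\le C\rho^{\frac\alpha2}\sqrt\dd,\qquad|\K|\le C\rho^{2b}(|\nabla v|+|v|^2)\le C\rho^{\frac{\alpha+s}2}\sqrt\dd.
\end{equation}
By \eqref{eq:signs} and the Sobolev embedding, $\rho^\alpha$ and $\rho^{\alpha+s}\le1+\rho^{2b+1/2}$ are in $L^\infty_tL^1$. Hence $\Sigma\in L^1(Q)$. Inserting cut-offs $\chi\in\CC_0$ that tend to $1$ with $|\rho\chi'|\le C$, one also obtains
\[
\mu\nabla u=\nabla(\mu u)-\rho u\otimes V,\qquad 2b\,\rho^{2b}(\dive v+2b|v|^2)=\Delta\rho^{2b}
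\]
in distributions. Thus $\Sv$ and $\K$ agree with their usual distributional definitions.
\end{remark}

Our first result identifies the range of the BD entropy.

\begin{theorem}\label{teo:sc}
One has $\J(\rho)\ge0$ for all smooth positive $\rho$ on $\T$ if and only if $(\alpha,\beta)\in\overline{\RR_d}$. If $(\alpha,\beta)\in\RR_d$, there is $c_0>0$ such that
\[
\J(\rho)\ge c_0\int\rho^m\big(|\nabla v|^2+|v|^4\big).
\]
\end{theorem}

The main results are the next two theorems.

\begin{theorem}[Compactness]\label{teo:comp}
Let $(\alpha,\beta)\in\RR_d$ and assume \eqref{eq:extra} and \eqref{eq:data}. Let $(\rho_n,u_n)$ be smooth solutions of \eqref{eq:mass}--\eqref{eq:mom} on $[0,T]$ with $\rho_n>0$, whose data satisfy
\begin{equation}\label{eq:convdata}
\rho_n^0\to\rho^0,\qquad\rho_n^0u_n^0\to\rho^0u^0\qquad\text{in }L^1(\T),
\end{equation}
and have bounded energy and BD entropy. Then, along a subsequence, $\rho_n\to\rho$ and $\rho_nu_n\to\rho u$ in $L^1(Q)$. The pair $(\rho,u)$ satisfies Definition \ref{def:ws}, with $\lim_nE_c(\rho_n^0,u_n^0)$ on the right of \eqref{eq:ineq}.
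\end{theorem}

\begin{theorem}[Existence]\label{teo:ex}
Let $(\alpha,\beta)\in\RR_d$ and assume \eqref{eq:extra}. For every $T>0$ and all data satisfying \eqref{eq:data}, there is a finite energy weak solution of \eqref{eq:mass}--\eqref{eq:id}.
\end{theorem}

The relation between the two viscosities in \eqref{eq:tensors} can be relaxed.

\begin{theorem}\label{teo:bulk}
Let $\lambda\in C^\infty(0,\infty)$ satisfy $0\le\lambda(\rho)\le C\rho^\alpha\min\{1,\rho^{s/2}\}$. Theorem \ref{teo:ex} remains true if $\Sv$ is replaced by $\Sv+\lambda(\rho)\dive u\,\I$ and \eqref{eq:ineq} is required for $c=0$ only.
\end{theorem}

\begin{remark}
If $\beta=2\alpha-3$, then $\lambda$ can be any nonnegative multiple of $\rho^\alpha$. This includes the quantum Navier-Stokes equations with stress $2\nu\rho Du+\lambda_0\rho\dive u\,\I$, for every $\lambda_0\ge0$.
\end{remark}

\begin{remark}
For $(\alpha,\beta)=(1,0)$, the sequences $\rho_n$ and $\rho_nu_n$ are bounded in $L^\infty_tH^1\cap L^2_tH^2$ and in $L^2(Q)$ respectively. The convergences stated in \cite{AS2} then follow from Theorem \ref{teo:comp} by interpolation. We do not claim that $\sqrt{\rho_n}u_n$ converges strongly in $L^2(Q)$.
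\end{remark}

\section{A priori estimates}\label{sec:apriori}
\subsection{The energy and the BD entropy}
The following identity is known, see \cite{BD,BDZ}. We recall the proof because its algebraic form is used in Section \ref{sec:ex}.

\begin{proposition}\label{prop:en}
Let $\mu$ and $k>0$ be any smooth functions on $(0,\infty)$. Let $(\rho,u)$, with $\rho>0$, be a classical solution of \eqref{eq:mass}--\eqref{eq:mom} with a force $f$ added to the right of \eqref{eq:mom}. Then
\[
\frac d{dt}E_c+\D_c=\int f\cdot(u+cV).
\]
\end{proposition}
\begin{proof}
For a function $g(\rho)$ and a matrix $X$ let $\B_g(X)=gX^T+(\rho g'-g)\tr X\,\I$. Then $\B_g(X):Y=\B_g(Y):X$ and $\Sv=2\B_\mu(Du)$. Differentiating the equation for $g(\rho)$ gives
\[
\partial_t\nabla g(\rho)+\dive(\nabla g(\rho)\otimes u)=-\dive\B_g(\nabla u).
\]
Let $h'=\sqrt{\rho k}$ and $W=h'(\rho)v$. The generalized Bohm identity of \cite{BCNV} states that $\rho\nabla\Pi=\dive\B_h(\nabla W)$. Since $\rho V=\nabla\mu$, it follows that
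\begin{equation}\label{eq:bohm}
\dive\K=\dive\B_h(\nabla W),\qquad\J(\rho)=\int\B_h(\nabla W):\nabla V.
\end{equation}
Therefore $U=(u,V,W)$ solves
\begin{equation}\label{eq:aug}
\partial_t(\rho U)+\dive(\rho U\otimes u)=\dive F+G,
\end{equation}
where
\[
F=\big(\Sv+\B_h(\nabla W),\,-\B_\mu(\nabla u),\,-\B_h(\nabla u)\big),\qquad G=(f-\nabla p,0,0).
\]
Let $\Psi_c(U)=\frac12(|u+cV|^2+c(2-c)|V|^2+|W|^2)$, whose gradient is $\Psi_c'=(u+cV,cu+2cV,W)$. The symmetry of $\nabla V$ gives $\Sv:\nabla V=2\B_\mu(\nabla u):\nabla V$. Also $\B_\mu(\nabla u):\nabla u=\frac12\Sv:Du-\mu|Au|^2$. Hence, pointwise,
\begin{equation}\label{eq:alg}
F:(\Psi_c''\nabla U)=\Big(1-\frac c2\Big)\Sv:Du+c\mu|Au|^2+c\,\B_h(\nabla W):\nabla V.
\end{equation}
We multiply \eqref{eq:aug} by $\Psi_c'$, integrate, and use $\frac d{dt}\int\rho^\gamma/(\gamma-1)=\int u\cdot\nabla p$.
\end{proof}

\subsection{The strong coercivity condition}
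For the power laws \eqref{eq:coeff},
\[
\J(\rho)=2\alpha\nu\kappa^2\int\rho^mI_0,\qquad I_0=(\dive v+\alpha|v|^2)(\dive v+b|v|^2).
\]
As in \cite{JP}, we follow the method of J\"ungel and Matthes \cite{JM} and add to $I_0$ multiples of
\begin{align*}
I_1&=\rho^{-m}\dive(\rho^m|v|^2v)=m|v|^4+|v|^2\dive v+2\nabla v:v\otimes v,\\
I_2&=\rho^{-m}\dive\big(\rho^m(\nabla v\,v-v\dive v)\big)\\
&=|\nabla v|^2-(\dive v)^2+m(\nabla v:v\otimes v-|v|^2\dive v).
\end{align*}
We regard $I_0,I_1,I_2$ as polynomials in the vector $v$ and the symmetric matrix $\nabla v$.

\begin{lemma}\label{lem:cert}
For every $(\alpha,\beta)\in\RR_d$ there are $a_1,a_2\in\R$ and $c_0>0$ such that
\[
I_0+a_1I_1+a_2I_2\ge c_0(|\nabla v|^2+|v|^4).
\]
\end{lemma}
\begin{proof}
Let $z$ and $L$ be the trace and the traceless part of $\nabla v+\frac m3v\otimes v$. Let $q$ and $N$ be those of $v\otimes v$. Then $|N|^2=\frac{d-1}dq^2$, and $|\nabla v|^2+|v|^4$ is comparable to $z^2+|L|^2+q^2$. Since $\alpha-\frac m3=\frac{2-s}3$ and $b-\frac m3=\frac{1+s}6$,
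\begin{gather*}
I_0=z^2+\frac{5-s}6zq+\Gamma q^2,\qquad I_1=\frac{d+2}dzq+2L:N,\\
I_2=|L|^2-\frac{d-1}dz^2+\frac m3\Big(L:N-\frac{d-1}dzq\Big).
\end{gather*}
Set
\[
I_3=\frac d{d-1}\Big(I_2-\frac m6I_1\Big)=\frac d{d-1}|L|^2-z^2-\frac{dm}{2(d-1)}zq.
\]
The coefficient of $zq$ in $I_0+\vartheta I_3$ equals $\frac{5-s}6$ at $\vartheta=0$ and $-\frac{d+2}{d-1}\sigma$ at $\vartheta=1$. If $\sigma>0$, it vanishes at some $\vartheta\in(0,1)$. For this $\vartheta$,
\[
I_0+\vartheta I_3=(1-\vartheta)z^2+\frac{\vartheta d}{d-1}|L|^2+\Gamma q^2,
\]
which proves the claim. If $\sigma\le0$, then $\sigma^2<\Gamma$. We use the identity
\begin{equation}\label{eq:square}
I_0+I_3+\frac{d\sigma}{d-1}I_1=\frac d{d-1}|L+\sigma N|^2+(\Gamma-\sigma^2)q^2,
\end{equation}
valid for all $(\alpha,\beta)$. Its right side controls $|L|^2+q^2$. Subtracting a small positive multiple of $I_3$ and using Young's inequality, we control $z^2$ as well.
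\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:sc}]
Coercivity in $\RR_d$ follows from Lemma \ref{lem:cert}. Nonnegativity on the closure follows by continuity in $(\alpha,\beta)$.

For the converse we use the Barenblatt profiles $\rho=(1-\tau|x|^2)_+^{1/\tau}$ on $\R^d$, with $\tau\ne0$. If $\tau>0$, then $\rho^m(|\nabla v|^2+|v|^4)$ behaves like the distance to the boundary of the support raised to the power $m/\tau-4$. If $\tau<0$, it behaves like $|x|^{2m/\tau-4}$ at infinity. It is therefore integrable whenever
\[
\tau<\tau_*:=\min\Big\{\frac m3,\frac{2m}{4-d}\Big\}.
\]
The matrix $\nabla v+\tau v\otimes v$ is a multiple of $\I$, so $L=(\frac m3-\tau)N$. The right side of \eqref{eq:square} is then $P(\tau)q^2$, where
\[
P(\tau)=(\tau-\tau_0)^2+\Gamma-\sigma^2,\qquad\tau_0=\frac m3+\sigma.
\]
The truncations $\rho_i$ from the proof of Lemma \ref{lem:dens} are smooth, positive, and constant outside a ball. By \eqref{eq:square} and dominated convergence,
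\[
\int_{\R^d}\rho_i^mI_0(v_i,\nabla v_i)\to P(\tau)\int_{\R^d}\rho^mq^2.
\]
A dilation places $\rho_i$ on the torus without changing the sign of this integral. So it suffices to find, for $(\alpha,\beta)\notin\overline{\RR_d}$, some $\tau\le\tau_*$ with $P(\tau)<0$. By continuity we can then arrange $\tau<\tau_*$ and $\tau\ne0$.

Suppose $m\ge0$, so that $\tau_*=m/3$. If $\Gamma<0$, then $P(\tau_*)=\Gamma<0$. Otherwise $\sigma<-\sqrt\Gamma$, and we take $\tau=\tau_0$.

Suppose $m<0$. Substitution gives $P(\tau_*)=\alpha b$ if $d=2$, and $P(\tau_*)=(m+\alpha)(m+b)$ if $d=3$. If $\beta<-2$, then $\alpha b<0$. This settles $d=2$, and also $d=3$ by using densities independent of $x_3$.

It remains to treat $m<0$ and $\beta\ge-2$. Then $\alpha<1$ and $-1<s<2$, so $\sigma<-\sqrt\Gamma$ and $P(\tau_0)<0$. For $d=2$ the inequality $\tau_0<\tau_*$ reads $4\alpha+3\beta+4>0$, which is true. For $d=3$ it reads $15(\alpha+1)+13\beta>0$. If this fails, then $m+b\le(7-19\alpha)/26<0$ and $m+\alpha\ge2\alpha-1>0$, so $P(\tau_*)<0$.
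\end{proof}

\subsection{Deformed coefficients}
From now on $(\alpha,\beta)\in\RR_d$. For $n\in\mathbb N$ define
\[
r_n(\rho)=\exp\int_0^{\log\rho}\zeta(\xi/n)\,d\xi.
\]
This function lies between $1$ and $\rho$. It equals $\rho$ for $|\log\rho|\le n$, and it is constant near $0$ and near $\infty$. We set
\begin{equation}\label{eq:deformed}
\mu_n=\nu\rho\,r_n^{\alpha-1},\qquad h_n=\frac{2\sqrt2\,\kappa}{\beta+3}\,\rho\,r_n^{\frac{\beta+1}2},\qquad k_n=\frac{(h_n')^2}\rho,\qquad\omega_n=\rho^2\mu_n'k_n.
\end{equation}
Then $(\mu_n,k_n)=(\mu,k)$ for $|\log\rho|\le n$. An index $n$ on $\Sv$, $\Sigma$, $\J$, $E_c$ or $\D_c$ refers to these coefficients.

Write $\zeta_n=\zeta(n^{-1}\log\rho)$. Then $\rho\mu_n'=(1+(\alpha-1)\zeta_n)\mu_n$ and $\rho h_n'=(1+\frac{\beta+1}2\zeta_n)h_n$. Uniformly in $n$, the weight $\omega_n$ is thus comparable to $\rho\,r_n^{m-1}$, and
\begin{equation}\label{eq:visc}
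\Sv_n:Du\ge2\min\{1,1+d(\alpha-1)\}\,\mu_n|Du|^2.
\end{equation}

\begin{lemma}\label{lem:deformed}
For large $n$ there are smooth functions $j_n(\rho,v,\nabla v)$, convex in $\nabla v$, such that $\J_n(\rho)=\int j_n$ for smooth positive $\rho$ and
\[
C^{-1}\omega_n(|\nabla v|^2+|v|^4)\le j_n\le C\omega_n(|\nabla v|^2+|v|^4),
\]
with $C$ independent of $n$. For $|\log\rho|\le n$ one has $j_n=j$, where $j$ does not depend on $n$ and has the same properties for the coefficients $(\mu,k)$.
\end{lemma}
\begin{proof}
For $y\in[0,1]$ the point $(1+(\alpha-1)y,\,-1+(\beta+1)y)$ lies in $\RR_d$, by convexity. At each point the pairs $(a_1,a_2)$ allowed in Lemma \ref{lem:cert} form a convex set, and an allowed pair remains allowed at nearby points. A partition of unity gives smooth functions $a_1(y),a_2(y)$ that work with a single $c_0$.

Let $\ell=\log\rho$ and introduce the local exponents
\begin{align*}
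\alpha_n&=\frac{d\log(\rho\mu_n')}{d\ell}=1+(\alpha-1)\zeta_n+O(1/n),\\
\beta_n&=\frac{d\log k_n}{d\ell}=-1+(\beta+1)\zeta_n+O(1/n).
\end{align*}
The integrand of $\J_n$ is $\omega_nI_0$, with $I_0$ computed at $(\alpha_n,\beta_n)$. Also $d\log\omega_n/d\ell=\alpha_n+\beta_n+1$. Define
\[
j_n=\omega_nI_0+\dive\Big(\omega_na_1(\zeta_n)|v|^2v+\omega_na_2(\zeta_n)(\nabla v\,v-v\dive v)\Big).
\]
Since $d\zeta_n/d\ell=O(1/n)$,
\[
j_n=\omega_n\big(I_0+a_1(\zeta_n)I_1+a_2(\zeta_n)I_2+O(1/n)(|\nabla v|^2+|v|^4)\big),
\]
where now $I_0,I_1,I_2$ are computed at the point of the segment with $y=\zeta_n$. This gives the bounds for large $n$. As a nonnegative quadratic polynomial in $\nabla v$, $j_n$ is convex in $\nabla v$. The function $j$ is obtained by putting $\zeta_n\equiv1$.
\end{proof}

By Lemma \ref{lem:dens}, the identities $\J_n=\int j_n$ and $\J=\int j$ extend to admissible densities for which the right side is finite.

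\section{Compactness}\label{sec:comp}
We prove a statement that covers both smooth solutions and the approximations of Section \ref{sec:ex}. In this section the coefficients are given by \eqref{eq:deformed}, either with $r_n$ as above or with $r_n(\rho)=\rho$ for all $n$. In the second case $j_n=j$.

\begin{definition}\label{def:app}
Let $0\le\eta_n\to0$. Admissible pairs $(\rho_n,u_n)$, with smooth data $\rho_n^0>0$ and $u_n^0$, are approximate solutions if the following hold.
\begin{enumerate}
\item[(A1)] The continuity equation holds weakly with datum $\rho_n^0$.
\item[(A2)] $\iint j_n<\infty$ and, for a.e.\ $t$ and all $c\in[0,2]$,
\[
E_c^n(t)+\Big(1-\frac1n\Big)\int_0^t\D_c^n+\frac{\eta_n}2\int_0^t\!\!\int\rho_n|u_n|^4\le E_c^n(\rho_n^0,u_n^0).
\]
\item[(A3)] For all $\Phi\in C_c^\infty(\R^d)$, all $\chi\in\CC$ vanishing near $\infty$, and all scalar $\psi\in C_c^\infty([0,T)\times\T)$,
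\begin{equation}\label{eq:ren}
\begin{aligned}
&\int\rho_n^0\chi(\rho_n^0)\Phi(u_n^0)\psi(0)+\iint\rho_n\chi(\rho_n)\Phi(u_n)(\partial_t\psi+u_n\cdot\nabla\psi)\\
&\qquad-\iint\chi(\rho_n)\Phi'(u_n)\cdot\Sigma_n\nabla\psi=\iint(R_n^1+R_n^2+R_n^3)\psi,
\end{aligned}
\end{equation}
where $\Phi'$ and $\Phi''$ are the gradient and the Hessian of $\Phi$, and
\begin{align*}
R_n^1&=\rho_n\chi'(\rho_n)\big(\rho_n\Phi(u_n)\dive u_n+\Phi'(u_n)\cdot\Sigma_nv_n\big),\\
R_n^2&=\chi(\rho_n)\,\Sigma_n:(\Phi''(u_n)\nabla u_n),\\
R_n^3&=\eta_n\chi(\rho_n)\rho_n|u_n|^2u_n\cdot\Phi'(u_n).
\end{align*}
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:comp}
Assume \eqref{eq:extra}. Let $(\rho_n,u_n)$ be approximate solutions such that \eqref{eq:convdata} holds and $E_c^n(\rho_n^0,u_n^0)\to\bar E_c<\infty$ for $c\in[0,2]$. Then the conclusion of Theorem \ref{teo:comp} holds, with $\bar E_c$ on the right of \eqref{eq:ineq}.
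\end{proposition}

\subsection{Bounds independent of $n$}
Put $g_n^2=\mu_n|\nabla u_n|^2+\omega_n(|\nabla v_n|^2+|v_n|^4)$, with coefficients evaluated at $\rho_n$. From (A2) with $c=1$, \eqref{eq:visc} and Lemma \ref{lem:deformed},
\begin{equation}\label{eq:ub}
\big\|\rho_n|u_n|^2+\rho_n^\gamma\big\|_{L^\infty_tL^1}+\|g_n\|_{L^2(Q)}+\eta_n\iint\rho_n|u_n|^4\le C.
\end{equation}
The coefficient $\rho^2k_n$ of the Korteweg stress is comparable to $\sqrt{\mu_n\omega_n}\,r_n^{s/2}$. For $\rho\le1$, the assumption $\alpha\le2\gamma$ gives
\begin{equation}\label{eq:mubounds}
\nu\rho^{2\gamma}\le\nu\rho^{\max\{1,\alpha\}}\le\mu_n(\rho)\le\nu\rho^{\min\{1,\alpha\}}.
\end{equation}
Hence, for each $R\ge1$,
\begin{equation}\label{eq:sigman}
|\Sigma_n|\le C_R\sqrt{\mu_n}\,\big(1+(1+r_n^{s/2})g_n\big)\qquad\text{on }\{0<\rho_n\le2R\}.
\end{equation}

\subsection{Convergence Lemma}
\begin{lemma}\label{lem:conv}
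Let $(\rho_n,u_n)$ be admissible solutions of \eqref{eq:mass}. Assume that
\begin{enumerate}[(a)]
\item $\rho_n^\gamma+\rho_n|u_n|^2$ is bounded in $L^\infty_tL^1$;
\item $\chi(\rho_n)(|\nabla u_n|+|\nabla v_n|+|v_n|^2)$ is bounded in $L^2(Q)$ for each $\chi\in\CC_0$;
\item each spatial Fourier coefficient of $\rho_nu_n$ is precompact in $L^1(0,T)$.
\end{enumerate}
Then there are a subsequence and an admissible pair $(\rho,u)$ such that
\begin{enumerate}
\item $\rho_n\to\rho$ and $\rho_nu_n\to\rho u$ in $L^1(Q)$ and a.e.;
\item $u_n\to u$ and $v_n\to v$ a.e.\ on $\{\rho>0\}$;
\item $\chi(\rho_n)(\nabla u_n,\nabla v_n,v_n\otimes v_n)\rightharpoonup\chi(\rho)(\nabla u,\nabla v,v\otimes v)$ in $L^2(Q)$ for each $\chi\in\CC_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
By (a),
\begin{equation}\label{eq:tails}
\iint_{\{\rho_n\le\e\}\cup\{\rho_n\ge R\}}\rho_n(1+|u_n|)\le C\big(\sqrt\e+R^{\frac{1-\gamma}2}\big)\qquad(\e\le1\le R).
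\end{equation}
By (a) and (b), $\chi(\rho_n)\rho_n$ and $\chi(\rho_n)\rho_nu_n$ are bounded in $L^1_tW^{1,1}$ for $\chi\in\CC_0$. Thus the spatial Fej\'er means of $\rho_n$ and $\rho_nu_n$ approximate them in $L^1(Q)$, uniformly in $n$. The Fourier coefficients of $\rho_n$ are precompact in $L^1(0,T)$ by \eqref{eq:mass}, and those of $\rho_nu_n$ by (c). So both sequences are precompact in $L^1(Q)$. By Fatou's lemma the limit of $\rho_nu_n$ vanishes on $\{\rho=0\}$, and can be written as $\rho u$ with $\rho|u|^2\in L^\infty_tL^1$. This proves (1) and the convergence of $u_n$ in (2).

For $\chi\in\CC$, the sequence $\chi(\rho_n)$ converges in $L^2(Q)$ and is bounded in $L^2_tH^2$. It therefore converges in $L^2_tH^1$, and a diagonal argument completes (2).

Let $\chi\in\CC_0$. At a.e.\ point of the vacuum, $\chi(\rho_n)=0$ for large $n$. So $\chi(\rho_n)f(u_n,v_n)\to\chi(\rho)f(u,v)$ a.e.\ in $Q$ for continuous $f$, which gives (3) for $v_n\otimes v_n$. In the identity
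\[
\nabla(\chi(\rho_n)u_n)=\chi(\rho_n)\nabla u_n+\rho_n\chi'(\rho_n)u_n\otimes v_n
\]
the last term converges a.e.\ and is bounded in $L^{4/3}(Q)$. Hence $\chi(\rho)u\in L^{4/3}_tW^{1,4/3}$, and the weak limit of $\chi(\rho_n)\nabla u_n$ is $\chi(\rho)\nabla u$. The same argument applies to $\nabla v_n$.
\end{proof}

\subsection{The truncations}
For $M,R\ge1$, $0<\e<1/2$ and a fixed index $l\in\{1,\dots,d\}$, we set
\[
\Phi_M(y)=y_l\,\zeta(|y|/M),\qquad\chi^R(\rho)=\zeta(\rho/R),\qquad\chi_\e(\rho)=1-\zeta(\rho/\e).
\]
They satisfy
\begin{equation}\label{eq:trunc}
\begin{gathered}
|\Phi_M(y)|\le\min\{|y|,2M\},\qquad|\Phi_M'|\le C,\qquad|\Phi_M''|\le C/M,\\
|\rho(\chi^R)'|\le C\,\mathbf 1_{\{R\le\rho\le2R\}},\qquad|\rho\chi_\e'|\le C\,\mathbf 1_{\{\e\le\rho\le2\e\}}.
\end{gathered}
\end{equation}
The next lemma will remove the cut-off at large densities.

\begin{lemma}\label{lem:high}
If $(\rho,u)$ is admissible, $e\in L^\infty_tL^1$ and $\dd\in L^1(Q)$, then
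\[
\lim_{R\to\infty}\iint_{\{R\le\rho\le2R\}}\rho|u||\nabla u|+|\Sigma||v|=0.
\]
\end{lemma}
\begin{proof}
Each of the four quantities
\[
\rho|u||\nabla u|,\qquad\rho^\alpha|\nabla u||v|,\qquad\rho^{2b}(|\nabla v|+|v|^2)|v|,\qquad\rho^\gamma|v|
\]
is at most $C\rho^{(1-\alpha)/2}\sqrt{e\,\dd}$. Let $T_R$ be the set of times at which $\{\rho(t)\ge R\}$ has positive measure. By the Cauchy-Schwarz inequality, the integral is bounded by
\[
C\big(R^{1-\alpha}|T_R|\big)^{1/2}\Big(\iint_{\{\rho\ge R\}}\dd\Big)^{1/2}.
\]
It remains to show that $|T_R|\le CR^{\alpha-1}$ for large $R$.

Let $f=1-\zeta(2\rho/R)$. If $d=3$, then $\rho^b\in L^\infty_tL^6$, so $\|f(t)\|_{L^6}^2\le CR^{-a}$ with $a=2b$. If $d=2$, the same holds for every $a>0$. In both cases we may assume $a+m\ge1-\alpha$: for $d=3$ this follows from $2b+m=1-\alpha+2m$ and \eqref{eq:signs}. For a.e.\ $t\in T_R$, the Gagliardo-Nirenberg inequality gives
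\[
1=\|f\|_{L^\infty}^4\le C\|f\|_{L^6}^2\|f\|_{H^2}^2\le CR^{-a}\Big(1+R^{-m}\int\dd(t)\Big).
\]
For large $R$ we absorb the first term. Integration over $T_R$ then gives $|T_R|\le CR^{-a-m}\le CR^{\alpha-1}$.
\end{proof}

\subsection{Proof of the compactness theorem}
\begin{proof}[Proof of Proposition \ref{prop:comp}]
\emph{Step 1: the limit.} Assumptions (a) and (b) of Lemma \ref{lem:conv} follow from \eqref{eq:ub}. To check (c), take $\chi=\chi_\e\chi^R$ and $\Phi=\Phi_M$ in \eqref{eq:ren}. All fluxes and remainders are bounded in $L^1(Q)$. So the Fourier coefficients of $\rho_n\chi(\rho_n)\Phi_M(u_n)$ are bounded in $W^{1,1}(0,T)$. By \eqref{eq:tails} and \eqref{eq:ub}, this function differs from $\rho_nu_n^l$ in $L^1(Q)$ by at most $C(\sqrt\e+R^{(1-\gamma)/2}+M^{-1})$. This gives (c). Let $(\rho,u)$ be the limit given by the lemma. It solves the continuity equation with datum $\rho^0$.

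\emph{Step 2: the inequalities.} We write $\J_n=\int j_n$, so that the integrands of $E_c^n$ and $\D_c^n$ are nonnegative. On any compact range of densities they do not depend on $n$, for large $n$. Fatou's lemma gives $E_c(t)\le\liminf E_c^n(t)$ for a.e.\ $t$.

The integrand of $\D_c^n$ is convex in $(\nabla u,\nabla v)$ and continuous in $(\rho,v)$. Multiply it by $\chi(\rho_n)$, with $\chi\in\CC_0$ and $0\le\chi\le1$. Its integral over $(0,t)\times\T$ is then lower semicontinuous under the convergences of Lemma \ref{lem:conv}. Letting $\chi\uparrow1$, we obtain \eqref{eq:ineq} with right side $\bar E_c$ and with $\int j$ in place of $\J$. The case $c=1$ shows that $e\in L^\infty_tL^1$ and $\dd\in L^1(Q)$. Hence $\int j=\J$ by Lemma \ref{lem:dens}, and $\Sigma\in L^1(Q)$ by Remark \ref{rem:int}.

\emph{Step 3: the limit $n\to\infty$ in \eqref{eq:ren}.} Fix $\psi$, $M$, $R$ and $\e$. We take $\Phi=\Phi_M$ and
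\[
\chi=\chi^R,\quad K=1\quad\text{if }s\ge0;\qquad\qquad\chi=\chi_\e\chi^R,\quad K=\e^{s/2}\quad\text{if }s<0.
\]
In both cases $r_n^{s/2}\le C_RK$ on the support of $\chi$. By \eqref{eq:ub}, \eqref{eq:sigman} and \eqref{eq:trunc},
\[
\|R_n^2\|_{L^1(Q)}\le C_R\frac KM,\qquad\|R_n^3\|_{L^1(Q)}\le C\eta_n^{1/4}\to0.
\]

The first two terms of \eqref{eq:ren} converge, along a subsequence. Indeed $\rho_n$ and $\rho_nu_n$ converge in $L^1$ to limits that vanish on the vacuum, while $\chi(\rho_n)\Phi(u_n)$ is bounded and converges a.e.\ on $\{\rho>0\}$. The same holds for the data.

For $\tilde\chi\in\CC_0$, Lemma \ref{lem:conv} gives $\tilde\chi(\rho_n)\Sigma_n\rightharpoonup\tilde\chi(\rho)\Sigma$ in $L^2(Q)$. The functions $\tilde\chi(\rho_n)\Phi(u_n)$, $\tilde\chi(\rho_n)\Phi'(u_n)$ and $\tilde\chi(\rho_n)\Phi'(u_n)\otimes v_n$ converge a.e.\ and are bounded in $L^4(Q)$, so they converge strongly in $L^2(Q)$. Therefore $\iint R_n^1\psi$ converges, and so does the third term of \eqref{eq:ren} when $s<0$. When $s\ge0$ the third term converges too, because \eqref{eq:mubounds} and \eqref{eq:sigman} give
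\[
\iint_{\{\rho_n\le\e'\}}|\Sigma_n|\le C(\e')^{\min\{1,\alpha\}/2}\qquad\text{for all }\e'\le1.
\]

Let $\mathcal L(\chi,\Phi)$ be the left side of \eqref{eq:ren} written for $(\rho,u)$, and let $R^1(\chi,\Phi)$ be the corresponding first remainder. We have shown that
\begin{equation}\label{eq:limit}
\Big|\mathcal L(\chi,\Phi_M)-\iint R^1(\chi,\Phi_M)\psi\Big|\le C_R\frac KM\|\psi\|_{L^\infty}.
\end{equation}

\emph{Step 4: removal of $\Phi_M$ and $\chi_\e$.} Let $\Phi_\infty(y)=y_l$. We claim that
\begin{equation}\label{eq:onlyR}
\mathcal L(\chi^R,\Phi_\infty)=\iint R^1(\chi^R,\Phi_\infty)\psi.
\end{equation}
The functions $\rho|u|$, $\rho|u|^2$ and $\Sigma$ are integrable on $Q$, and $\rho|u||\nabla u|+|\Sigma||v|$ is integrable on $\{R\le\rho\le2R\}$. If $s\ge0$, \eqref{eq:onlyR} therefore follows from \eqref{eq:limit} by dominated convergence as $M\to\infty$.

Let $s<0$. Then \eqref{eq:extra} reads $2-\alpha+s\ge0$. In particular $\alpha<2$ and $m=3\alpha-2+s<4$. Put
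\[
Q_\e=\{\e\le\rho\le2\e\},\qquad\delta_\e=\Big(\e+\iint_{Q_\e}\dd\Big)^{1/2},\qquad M=\e^{s/2}\delta_\e^{-1/2}.
\]
Since $\dd\in L^1(Q)$, we have $\delta_\e\to0$ as $\e\to0$. Thus $M\to\infty$ and $K/M=\delta_\e^{1/2}\to0$.

It remains to estimate the part of $R^1(\chi,\Phi_M)$ that contains $\chi_\e'$. It is supported in $Q_\e$ and bounded by $C(M\rho|\nabla u|+|\Sigma||v|)$. First,
\[
M\iint_{Q_\e}\rho|\nabla u|\le CM\e^{1-\frac\alpha2}\delta_\e=C\e^{\frac{2-\alpha+s}2}\delta_\e^{1/2}\to0.
\]
Next, on $Q_\e$ we have $|v|\le C\e^{-m/4}\dd^{1/4}$ and, by \eqref{eq:stress}, $|\Sigma|\le C(\e^{(\alpha+s)/2}\sqrt\dd+\e^\gamma)$. Since $\frac{\alpha+s}2-\frac m4=\frac{2-\alpha+s}4$, H\"older's inequality gives
\[
\iint_{Q_\e}|\Sigma||v|\le C\e^{\frac{2-\alpha+s}4}\delta_\e^{3/2}+C\e^{\gamma-\frac m4}\delta_\e^{1/2}\to0.
\]
All other terms of \eqref{eq:limit} converge by dominated convergence, and \eqref{eq:onlyR} follows.

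\emph{Step 5: removal of $\chi^R$.} By \eqref{eq:trunc} and Lemma \ref{lem:high}, the right side of \eqref{eq:onlyR} tends to zero as $R\to\infty$. The left side tends to $\mathcal L(1,\Phi_\infty)$. This is the $l$-th component of the momentum equation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:comp}]
Take $r_n(\rho)=\rho$ and $\eta_n=0$. Then (A2) follows from Proposition \ref{prop:en} and Theorem \ref{teo:sc}. Property (A3) is obtained by multiplying \eqref{eq:mom} by $\chi(\rho_n)\Phi'(u_n)\psi$ and using \eqref{eq:mass}. We pass to a subsequence along which $E_0$ and $E_2$ of the data converge, and apply Proposition \ref{prop:comp}.
\end{proof}

\section{Existence}\label{sec:ex}
\subsection{The approximating system}
We solve \eqref{eq:mass}--\eqref{eq:mom} with the deformed coefficients \eqref{eq:deformed} and the force $f=-\eta\rho|u|^2u$.

\begin{proposition}\label{prop:app}
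Let $n$ be large and let $\eta_n>0$ be small enough, depending on $n$. For all smooth data with $\rho_n^0>0$, there is an admissible pair satisfying (A1)--(A3).
\end{proposition}
\begin{proof}
We drop the index $n$ and allow constants to depend on $n$. The functions $\mu$, $h$ and $\omega$ are now comparable to $\rho$, and $|V|$, $|W|$ are comparable to $|v|$. In the notation of \eqref{eq:aug},
\begin{equation}\label{eq:Fbound}
|F|+|\K|+\rho|\nabla U|\le C\rho(|\nabla u|+|\nabla v|+|v|^2).
\end{equation}
By Young's inequality and Lemma \ref{lem:deformed}, we can fix $\eta$ so small that, for $c\in[0,2]$,
\begin{equation}\label{eq:drag}
\int f\cdot(u+cV)\le-\frac\eta2\int\rho|u|^4+C\eta c\int\rho|v|^4\le-\frac\eta2\int\rho|u|^4+\frac1n\D_c.
\end{equation}

\emph{Step 1: the Galerkin scheme.} Let $X_i$ be the space of vector valued trigonometric polynomials of degree at most $i$, and $P_i$ the orthogonal projection onto it. We look for $(\rho,u)$ such that $w=u+V$ takes values in $X_i$, \eqref{eq:mass} holds exactly, and the momentum equation holds after applying $P_i$. By the equation for $V$ in \eqref{eq:aug}, this means
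\begin{gather}
\partial_t\rho+\dive(\rho w)=\Delta\mu(\rho),\label{eq:par}\\
\frac d{dt}P_i(\rho w)=P_i\big[\dive\big(\Sigma-\B_\mu(\nabla u)-\rho w\otimes u\big)+f\big],\qquad u=w-V.\label{eq:ode}
\end{gather}
The data are $\rho^0$ and $P_i(u^0+V^0)$.

For given $w\in C([0,t_0];X_i)$, equation \eqref{eq:par} is uniformly parabolic. By the classical theory \cite{LSU} it has a unique solution, whose space derivatives of all orders are bounded in terms of $\sup|w|$. The maximum principle bounds $\rho$ and $1/\rho$ by $C\exp\int_0^t\|\dive w\|_{L^\infty}$. Energy estimates for differences show that $w\mapsto\rho\in C([0,t_0];C^2)$ is Lipschitz on bounded sets, with a constant that tends to zero with $t_0$. The right side of \eqref{eq:ode} is locally Lipschitz in $(\rho,w)\in C^2\times X_i$ for $\rho>0$, and $w\mapsto P_i(\rho w)$ is invertible on $X_i$. The contraction principle gives a local solution, which continues as long as $w$ stays bounded.

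The residual of the momentum equation is orthogonal to $w=u+V$. So Proposition \ref{prop:en} and \eqref{eq:drag} give the inequality in (A2) for $c=1$. In particular $\int\rho|w|^2+\rho^\gamma\le C$. The set of nonnegative densities of mass $\int\rho^0$ with $\int\rho^\gamma\le C$ is weakly compact in $L^\gamma$, and a nonzero element of $X_i$ vanishes only on a null set. By compactness, $\int\rho|w|^2\ge c_i\|w\|_{L^2}^2$ on this set, with $c_i>0$. Hence the solution $(\rho_i,u_i)$ exists on $[0,T]$. Uniformly in $i$,
\begin{equation}\label{eq:gal}
\begin{gathered}
\sup_t\int\rho_i|U_i|^2+\rho_i^\gamma\le C,\\
\iint\rho_i\big(|\nabla u_i|^2+|\nabla v_i|^2+|U_i|^4\big)+\rho_i^\gamma|v_i|^2\le C.
\end{gathered}
\end{equation}

\emph{Step 2: the limit $i\to\infty$.} By \eqref{eq:Fbound} and \eqref{eq:gal}, each Fourier coefficient of $\rho_iu_i$ is bounded in $W^{1,1}(0,T)$ for large $i$. Lemma \ref{lem:conv} gives an admissible limit $(\rho,u)$, which satisfies (A1) and \eqref{eq:gal}.

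We pass to the limit in \eqref{eq:aug}. After multiplication by $\chi(\rho_i)$, $\chi\in\CC_0$, each of $\rho_iU_i$, $\rho_iU_i\otimes u_i$, $F_i$ and $G_i$ converges weakly to the expected limit, by Lemma \ref{lem:conv} and \eqref{eq:gal}. Each of these terms is also bounded by $\sqrt{\rho_i}$ or $\rho_i^{\gamma/2}$ times a function bounded in $L^2(Q)$, apart from the drag, which is $\rho_i^{1/4}$ times a function bounded in $L^{4/3}(Q)$. Moreover $\sqrt{\rho_i}$ is bounded in $L^\infty_tH^1$, and $\rho_i^{\gamma/2}$ is bounded in $L^\infty_tL^2\cap L^2_tH^1\subset L^{10/3}(Q)$. So the sets $\{\rho_i\le\e\}$ and $\{\rho_i\ge1/\e\}$ contribute uniformly little in $L^1$.

Thus $(\rho,u)$ solves \eqref{eq:aug} weakly, with the prescribed data. By Lemma \ref{lem:dens}, \eqref{eq:bohm} holds for $\rho$. We also pass to the limit in two consequences of \eqref{eq:mass}. First, for $g\in\CC_0$,
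\begin{equation}\label{eq:renmass}
\partial_tg(\rho)=-\rho g'(\rho)(u\cdot v+\dive u)\in L^2(Q),\qquad g(\rho)|_{t=0}=g(\rho^0).
\end{equation}
Second, for $\chi\in\CC_0$ let $H_\chi''=\chi p'/\rho$, with $H_\chi(0)=H_\chi'(0)=0$. Then $H_\chi$ is Lipschitz and, for a.e.\ $t$,
\begin{equation}\label{eq:pot}
\int H_\chi(\rho(t))-\int H_\chi(\rho^0)=\int_0^t\!\!\int\chi(\rho)\,u\cdot\nabla p.
\end{equation}

\emph{Step 3: a chain rule.} Let $\chi\in\CC_0$ and let $\Psi$ be smooth with bounded Hessian. We claim that, weakly and with the natural initial datum,
\begin{equation}\label{eq:chain}
\begin{aligned}
\partial_t(\rho\chi\Psi)+\dive\big(\rho\chi\Psi u-\chi F^T\Psi'\big)={}&\chi\Psi'\cdot G-\chi F:(\Psi''\nabla U)\\
&-\rho\chi'\,(\rho\Psi\dive u+\Psi'\cdot Fv),
\end{aligned}
\end{equation}
where $\chi=\chi(\rho)$ and $\Psi=\Psi(U)$.

Choose $g\in\CC_0$ with $g=1/\rho$ near the support of $\chi$. Since $\rho\in L^\infty_tL^3$, we have $\rho U\in L^2(Q)$, $F-\rho U\otimes u\in L^{3/2}(Q)$ and $G\in L^1(Q)$. The function $g(\rho)$ is bounded and lies in $H^1(0,T;L^2)\cap L^4_tW^{1,4}$. By approximation we may therefore test \eqref{eq:aug} with $g(\rho)$ times a smooth function. Using \eqref{eq:renmass}, we find that $Z=\rho g(\rho)U$ solves $\partial_tZ=\dive\tilde F+\tilde G$ with datum $\rho^0g(\rho^0)U^0$, where
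\begin{gather*}
Z\in L^2_tH^1\cap L^4(Q),\qquad\tilde F=g\,(F-\rho U\otimes u)\in L^2(Q),\\
\tilde G=gG-\rho g'\,(Fv+\rho U\dive u)\in L^{4/3}(Q).
\end{gather*}

We mollify this equation in space at scale $\delta$. We multiply it by $\varphi\Psi'(Z_\delta)$, where $\varphi=\rho\chi(\rho)\psi$ and $\psi$ is a test function. As $\delta\to0$, we have $\Psi(Z_\delta)\to\Psi(Z)$ in $L^2(Q)$ and $\Psi'(Z_\delta)\to\Psi'(Z)$ in $L^2_tH^1\cap L^4(Q)$. Also $\partial_t\varphi\in L^2(Q)$ and $\nabla\varphi\in L^4(Q)$. Hence
\[
\int(\varphi\Psi(Z))|_{t=0}+\iint\Psi(Z)\partial_t\varphi=\iint\tilde F:\nabla(\varphi\Psi'(Z))-\varphi\,\tilde G\cdot\Psi'(Z).
\]
Only the set where $\rho\in\operatorname{supp}\chi$ contributes. There $Z=U$, $\tilde F=F/\rho-U\otimes u$ and $\tilde G=(G+Fv)/\rho+U\dive u$. We insert these expressions and \eqref{eq:renmass}. The fields $\varphi(\Psi'\cdot U)u$ and $\varphi\Psi u$ lie in $L^1_tW^{1,1}$, so their divergences have zero integral. The Leibniz rule then gives \eqref{eq:chain}.

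\emph{Step 4: proof of (A2).} Take $\Psi=\Psi_c$ and $\chi=\chi_\e\chi^{1/\e}$ in \eqref{eq:chain}, and integrate over $(0,t)\times\T$. We add \eqref{eq:pot}, which cancels the term $\chi\,u\cdot\nabla p$. By \eqref{eq:Fbound} and \eqref{eq:gal}, the function $\rho|U|^2|\nabla u|+|U||F||v|$ is integrable on $Q$. So the term containing $\chi'$ tends to zero with $\e$. The other terms converge by dominated convergence, since $0\le H_\chi\le\rho^\gamma/(\gamma-1)$. By \eqref{eq:alg} and \eqref{eq:bohm}, for a.e.\ $t$ and all $c\in[0,2]$,
\[
E_c(t)+\int_0^t\D_c=E_c(\rho^0,u^0)+\int_0^t\!\!\int f\cdot(u+cV).
\]
Together with \eqref{eq:drag}, this gives (A2).

\emph{Step 5: proof of (A3).} By \eqref{eq:bohm}, Step 3 also applies to the momentum equation alone, with $U=u$, $F=\Sv+\K$, $G=f-\nabla p$ and $\Psi=\Phi$. Expanding $\dive(\chi(\rho)p\,\Phi'(u))$, we may move the pressure from $G$ into $F$. This is \eqref{eq:ren} for $\chi\in\CC_0$.

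If $\chi\in\CC$ vanishes near $\infty$, we apply this to $\chi\chi_\e$. On bounded ranges of $\rho$ we have $|\Sigma|\le C\rho(1+|\nabla u|+|\nabla v|+|v|^2)$. By \eqref{eq:gal}, the functions $\rho|\nabla u|$, $|\Sigma||v|$ and $|\Sigma||\nabla u|$ are integrable there. We let $\e\to0$ by dominated convergence.
\end{proof}

\subsection{Proof of the existence theorems}
\begin{proof}[Proof of Theorem \ref{teo:ex}]
The functions $\min\{\max\{\rho^0,1/n\},n\}$ belong to $H^1$ and converge to $\rho^0$ in $L^\gamma$. Their powers of exponent $\alpha-\frac12$ and $b$ converge in $H^1$. Mollifying at a small enough scale, we obtain smooth $\rho_n^0$ with values in $[1/n,n]$ and the same convergence properties. Choose smooth $u_n^0$ with $\sqrt{\rho_n^0}\,u_n^0\to\sqrt{\rho^0}\,u^0$ in $L^2$. Then \eqref{eq:convdata} holds. The coefficients are not deformed on $[1/n,n]$, so
\[
E_c^n(\rho_n^0,u_n^0)=E_c(\rho_n^0,u_n^0)\to E_c(\rho^0,u^0).
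\]
Proposition \ref{prop:app}, with $\eta_n\to0$, gives approximate solutions with these data. Proposition \ref{prop:comp} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:bulk}]
Add $\lambda_n\dive u\,\I$ to the stress of the approximating system, where $\lambda_n=\lambda\,\zeta(2n^{-1}\log\rho)$. This function is supported where the coefficients are not deformed. The right side of \eqref{eq:alg}, and hence the integrand of $\D_c^n$, gains the term $\lambda_n\dive u\,(\dive u+c\dive V)$. Since $\lambda\le C\rho^{\alpha+s/2}$ and $m=3\alpha-2+s$,
\[
c\lambda_n|\dive u||\dive V|\le Cc\sqrt{\mu_n}\,|Du|\sqrt{j_n}\le\frac14\Sv_n:Du+Cc^2j_n,
\]
with $C$ independent of $n$. So there is $c_*\in(0,1]$, independent of $n$, such that for $c\le c_*$ the new integrand of $\D_c^n$ is at least half of the old one.

We now restrict (A2) and \eqref{eq:drag} to $c\in[0,c_*]$, and use $c_*$ wherever $c=1$ was used. Thus the Galerkin unknown is $w=u+c_*V$, and $\Delta\mu$ in \eqref{eq:par} and $\B_\mu(\nabla u)$ in \eqref{eq:ode} are multiplied by $c_*$. This gives \eqref{eq:gal} and \eqref{eq:ub} as before. In Step 2 of the proof of Proposition \ref{prop:comp}, we use the full integrand for $c=0$, which gives the energy inequality. For $c=c_*$ we use half of the old integrand, which gives $e\in L^\infty_tL^1$ and $\dd\in L^1(Q)$. The remaining arguments use only that the viscous stress is linear in $\nabla u$, with coefficients smooth in $\rho>0$, and is bounded by $C\mu_n|\nabla u|$. This is still true because $\lambda\le C\rho^\alpha$.
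\end{proof}

\begin{thebibliography}{99}
\bibitem{ABS} P. Antonelli, D. Bresch, S. Spirito, \emph{Global weak solutions of the Navier-Stokes-Korteweg equations in one dimension}, arXiv:2502.17147.
\bibitem{AS1} P. Antonelli, S. Spirito, \emph{Global existence of finite energy weak solutions of quantum Navier-Stokes equations}, Arch. Ration. Mech. Anal. 225 (2017).
\bibitem{AS2} P. Antonelli, S. Spirito, \emph{On the compactness of weak solutions to the Navier-Stokes-Korteweg equations for capillary fluids}, Nonlinear Anal. 187 (2019); arXiv:1808.03495.
\bibitem{AS3} P. Antonelli, S. Spirito, \emph{Global existence of weak solutions to the Navier-Stokes-Korteweg equations}, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire 39 (2022); arXiv:1903.02441.
\bibitem{BCNV} D. Bresch, F. Couderc, P. Noble, J.-P. Vila, \emph{A generalization of the quantum Bohm identity: hyperbolic CFL condition for Euler-Korteweg equations}, C. R. Math. Acad. Sci. Paris 354 (2016).
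\bibitem{BD} D. Bresch, B. Desjardins, \emph{Quelques mod\`eles diffusifs capillaires de type Korteweg}, C. R. M\'ecanique 332 (2004).
\bibitem{BDL} D. Bresch, B. Desjardins, C.-K. Lin, \emph{On some compressible fluid models: Korteweg, lubrication, and shallow water systems}, Comm. Partial Differential Equations 28 (2003).
\bibitem{BDZ} D. Bresch, B. Desjardins, E. Zatorska, \emph{Two-velocity hydrodynamics in fluid mechanics: Part II. Existence of global $\kappa$-entropy solutions to the compressible Navier-Stokes systems with degenerate viscosities}, J. Math. Pures Appl. 104 (2015).
\bibitem{BVY} D. Bresch, A. Vasseur, C. Yu, \emph{Global existence of entropy-weak solutions to the compressible Navier-Stokes equations with non-linear density dependent viscosities}, J. Eur. Math. Soc. 24 (2022); arXiv:1905.02701.
\bibitem{DS} J. E. Dunn, J. Serrin, \emph{On the thermomechanics of interstitial working}, Arch. Ration. Mech. Anal. 88 (1985).
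\bibitem{GL} P. Germain, P. G. LeFloch, \emph{Finite energy method for compressible fluids: the Navier-Stokes-Korteweg model}, Comm. Pure Appl. Math. 69 (2016).
\bibitem{GHMZ} Y. Gu, X. Huang, W. Meng, H. Zhou, \emph{Global-in-time strong solutions for the 2D and 3D generalized compressible Navier-Stokes-Korteweg system with arbitrarily large initial data}, arXiv:2603.11762.
\bibitem{HMZ} X. Huang, W. Meng, X. Zhang, \emph{Global regularity of the multi-dimensional compressible Navier-Stokes-Korteweg system with large initial data}, arXiv:2602.00455.
\bibitem{J} A. J\"ungel, \emph{Global weak solutions to compressible Navier-Stokes equations for quantum fluids}, SIAM J. Math. Anal. 42 (2010).
\bibitem{JM} A. J\"ungel, D. Matthes, \emph{An algorithmic construction of entropies in higher-order nonlinear PDEs}, Nonlinearity 19 (2006).
\bibitem{JP} A. J\"ungel, F. Philipp, \emph{Global existence analysis for a class of compressible Navier-Stokes-Korteweg equations}, arXiv:2608.14044.
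\bibitem{LV} I. Lacroix-Violet, A. Vasseur, \emph{Global weak solutions to the compressible quantum Navier-Stokes equation and its semi-classical limit}, J. Math. Pures Appl. 114 (2018).
\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov, N. N. Ural'tseva, \emph{Linear and quasilinear equations of parabolic type}, Amer. Math. Soc., 1968.
\bibitem{LX} J. Li, Z. Xin, \emph{Global existence of weak solutions to the barotropic compressible Navier-Stokes flows with degenerate viscosities}, arXiv:1504.06826.
\bibitem{MV} A. Mellet, A. Vasseur, \emph{On the barotropic compressible Navier-Stokes equations}, Comm. Partial Differential Equations 32 (2007).
\bibitem{S} L. Sun, \emph{Concavity of Tsallis entropy and Tsallis entropy power along heat flow}, arXiv:2601.12944.
\bibitem{VY} A. Vasseur, C. Yu, \emph{Existence of global weak solutions for 3D degenerate compressible Navier-Stokes equations}, Invent. Math. 206 (2016).
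\end{thebibliography}

\end{document}
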